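\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm, stmaryrd}
\title{Short proofs of the LEF growth bounds for topological full groups of minimal subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\TFG}{\llbracket\sigma\rrbracket}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
Bradford and Dona estimated the LEF growth of the derived subgroup of the topological full group of a minimal subshift, from above by the recurrence function and from below by the complexity function. They deduced that there is a continuum of LEF growth types. We give short proofs of all these results. The upper bound comes from evaluating orbit cocycles on a periodic word, the lower bound from permuting the levels of the towers of one first-return map, and the examples from a recursion on a pair of binary words.
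\end{abstract}

\section{Introduction}

When an infinite group can be approximated by finite groups, one may ask how large those finite groups have to be. For local embeddings the answer is recorded by the \emph{LEF growth} function. Bradford and Dona \cite{BD} showed that, for groups coming from minimal subshifts, this function is controlled by the combinatorics of words. The purpose of this note is to reach their theorems by a more direct route.

\subsection{Statement of results}

The LEF growth $\LL_\Gamma(n)$ of a finitely generated group $\Gamma$ is the least order of a finite group containing a copy of the partial multiplication table of the ball of radius $n$ in $\Gamma$. Let $(X,\sigma)$ be a minimal subshift, with recurrence function $R_X$, complexity function $p_X$ and topological full group $\TFG$. The symbol $\preceq$ denotes inequality up to a linear change of variable. Precise definitions are in Section \ref{PrelimSection}. The two main estimates are \cite[Theorems 1.1 and 1.2]{BD}.

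\begin{thm}\label{UB}
Every finitely generated subgroup $\Gamma$ of $\TFG$, and in particular the derived subgroup $\TFG'$, satisfies $\LL_\Gamma(n)\preceq\big(2R_X(n)\big)!$.
\end{thm}

\begin{thm}\label{LB}
For every $c>0$ we have $\exp\big(c\,p_X(\lceil n^{1/2}\rceil)\big)\preceq\LL_{\TFG'}(n)$.
\end{thm}

In \cite{BD} the second theorem is proved with $c=\log(60)/9$, and a modification giving larger constants is sketched. Our argument treats all $c$ at once. The estimates have the following applications \cite[Theorems 1.5 and 1.6]{BD}.

\begin{thm}\label{IntGroups}
For each real $r>1$ there is a finitely generated LEF group $\Gamma^{(r)}$ with these properties:
\begin{itemize}
\item[(i)] $\LL_{\Gamma^{(r)}}(n)\preceq\exp\exp\big(C(\log n)^r\big)$ for some $C>0$;
\item[(ii)] $\LL_{\Gamma^{(r)}}(n)\npreceq\exp\exp\big(C(\log n)^{r'}\big)$ whenever $1\le r'<r$ and $C>0$.
\end{itemize}
\end{thm}

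\begin{thm}\label{Continuum}
There is a continuum of finitely generated LEF groups whose LEF growth functions are pairwise inequivalent. In particular, no two of these groups are isomorphic.
\end{thm}

The groups $\Gamma^{(r)}$ are obtained from subshifts as in \cite[Theorem 1.7]{BD}.

\begin{thm}\label{IntShifts}
For each real $r>1$ one can find a minimal subshift $X_r$, positive constants $C_r,c_r$, and integers $n_0<n_1<\cdots$ such that:
\begin{itemize}
\item[(i)] $\log R_{X_r}(n)\le C_r(\log n)^r$ for all $n\ge2$;
\item[(ii)] $\log p_{X_r}(n_j)\ge c_r(\log n_j)^r$ for all $j$.
\end{itemize}
\end{thm}

Theorems \ref{IntGroups} and \ref{IntShifts} are stated in \cite{BD} for $r\ge2$. The proofs below also give two refinements, which the five theorems do not use. One may replace $2R_X(n)$ by $p_X(n)^2$ in Theorem \ref{UB} (Remark \ref{RauzyRmrk}), and $n^{1/2}$ by $n^\theta$, for any $\theta<1$, in Theorem \ref{LB} (Remark \ref{ExponentRmrk}).

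\subsection{Background and structure of the paper}

For LEF groups in general see Vershik and Gordon \cite{VG}, and for LEF growth and its history see Bradford \cite{Brad}. Grigorchuk and Medynets \cite{GM} proved that topological full groups of Cantor minimal systems are LEF; see also the survey \cite{Cor}. After \cite{BD}, Bradford \cite{Brad2} realised many further LEF growth types using group extensions. Apart from elementary facts, our proofs of the five theorems quote only Matui's theorem that $\TFG'$ is finitely generated, which is needed for $\LL_{\TFG'}$ to be defined.

The idea behind Theorem \ref{UB}, that of closing up a long piece of an orbit into a cycle, is due to Elek \cite{Elek}. In \cite{BD} it is carried out by defining permutations for the generators, comparing balls in two Schreier graphs, and applying a criterion from \cite{Brad}. We define the local embedding on the whole ball by one formula. Multiplicativity is then the cocycle identity, and no graphs are needed.

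For Theorem \ref{LB} we keep the strategy of \cite{BD}, which is to find many commuting alternating groups in a small ball by a recursion on commutators. The use of commutators to intersect conditions at quadratic cost goes back to Barrington \cite{Bar}; for a related use in symbolic dynamics see \cite{CS}. In \cite{BD} the supports are selected by a greedy packing of cylinders, and the recursion splits a cylinder into overlapping halves, which are recentred by a sequence of different conjugations. We work over the base of a fixed first-return map. The towers then partition $X$, so there is nothing to pack, and a single element of $\TFG'$ does all the recentring. That element is borrowed from Matui's construction of lamplighter subgroups \cite[Theorem 2.4]{Mat2}, where the technique is attributed to Dahmani, Fujiwara and Guirardel.

The subshifts in \cite{BD}, adapted from work of Jung, Lee and Park, are built from growing families of words, using sets of permutations whose sizes follow two alternating rules. We need only two words at each stage and one rule. The device of concatenating all available words to force uniform recurrence is classical; compare \cite{Gril}.

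Section \ref{PrelimSection} fixes notation. Theorems \ref{UB} and \ref{LB} are proved in Sections \ref{UBSection} and \ref{LBSection}, and the remaining three theorems in Section \ref{IntSection}.

\section{Preliminaries}\label{PrelimSection}

\subsection{LEF groups}

Maps are composed from right to left, and $[g,h]=ghg^{-1}h^{-1}$. The groups $\Sym(k)$ and $\Alt(k)$ act on $\{0,\ldots,k-1\}$. For a group $\Gamma$ with finite generating set $S$, we write $|g|_S$ for word length and $B_S(n)=\{g:|g|_S\le n\}$.

\begin{defn}
A \emph{local embedding} of $B\subseteq\Gamma$ into a group $Q$ is an injective map $\phi:B\to Q$ with $\phi(gh)=\phi(g)\phi(h)$ whenever $g,h,gh\in B$. The group $\Gamma$ is \emph{LEF} if each $B_S(n)$ locally embeds into a finite group. The least order of such a finite group is denoted $\LL^S_\Gamma(n)$.
\end{defn}

For nondecreasing functions, $F_1\preceq F_2$ means that there is an integer $C\ge1$ with $F_1(n)\le F_2(Cn)$ for all $n\ge1$. Two functions are \emph{equivalent} if each is $\preceq$ the other. For any other finite generating set $S'$ there is a constant $C$ with $B_{S'}(n)\subseteq B_S(Cn)$ for all $n$. Since local embeddings restrict to subsets, the equivalence class $\LL_\Gamma$ of $\LL^S_\Gamma$ does not depend on $S$.

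The following observation is \cite[Proposition 2.6]{BD}. We include a proof.

\begin{lem}\label{ProductLem}
Let $\Delta_1,\ldots,\Delta_m\subseteq B_S(n)$ be subgroups with trivial centre, such that $[\Delta_i,\Delta_j]=1$ for $i\ne j$. Then $\LL^S_\Gamma(2n)\ge\prod_i|\Delta_i|$.
\end{lem}

\begin{proof}
Let $\phi:B_S(2n)\to Q$ be a local embedding. It restricts to injective homomorphisms on the $\Delta_i$, with commuting images. These combine into a homomorphism $\Delta_1\times\cdots\times\Delta_m\to Q$, whose kernel $N$ satisfies $[N,\Delta_i]\subseteq N\cap\Delta_i=1$ for all $i$. Thus $N$ is central, and hence trivial.
\end{proof}

\subsection{Words and minimal subshifts}

Let $A$ be a finite alphabet. The shift on $A^\Z$ is $(\sigma x)_i=x_{i+1}$, and a \emph{subshift} is a nonempty closed set $X\subseteq A^\Z$ with $\sigma X=X$. We call the word $x_{[i,i+n)}=x_i\cdots x_{i+n-1}$ an \emph{$n$-factor} of $x$. Let $F_n(x)$ be the set of $n$-factors of $x$, and let $F_n(X)=\bigcup_{x\in X}F_n(x)$.

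\begin{defn}
The \emph{complexity function} of $X$ is $p_X(n)=|F_n(X)|$. The \emph{recurrence function} $R_X(n)$ is the least $m$ such that each word in $F_m(X)$ contains all the words in $F_n(X)$. A \emph{minimal subshift} is an infinite subshift for which $R_X(n)$ is finite for every $n$.
\end{defn}

Equivalently, a minimal subshift is the orbit closure of a uniformly recurrent non-periodic word. Both functions are nondecreasing, and $R_X(n)\ge n$. In a minimal subshift every two-sided orbit visits each nonempty open set with uniformly bounded gaps. In particular there are no periodic points.

\subsection{Topological full groups}

Let $X$ be a minimal subshift. The \emph{topological full group} $\TFG$ consists of the homeomorphisms of $X$ of the form $g(x)=\sigma^{f_g(x)}x$, where $f_g:X\to\Z$ is continuous. As there are no periodic points, the \emph{orbit cocycle} $f_g$ is unique, and
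\begin{equation}\label{Cocycle}
f_{gh}(x)=f_h(x)+f_g\big(\sigma^{f_h(x)}x\big).
\end{equation}

\begin{thm}[Matui {\cite[Theorem 5.4]{Mat}}]\label{MatuiThm}
If $X$ is a minimal subshift, then $\TFG'$ is finitely generated.
\end{thm}

\section{Local embeddings from periodic words}\label{UBSection}

Let $X$ be a minimal subshift. We first imitate $X$ by a periodic word.

\begin{lem}\label{PeriodicLem}
For each $N\ge1$ there are an integer $M$ with $N\le M\le2R_X(N)$ and a word $y\in A^\Z$ with $\sigma^My=y$ and $F_N(y)=F_N(X)$.
\end{lem}

\begin{proof}
Take $x\in X$ and put $R=R_X(N)$. The word $x_{[0,N)}$ occurs in $x_{[R,2R)}$, say starting at position $M$, so that $N\le R\le M\le2R$. Let $y$ be the $M$-periodic word that agrees with $x$ on $[0,M)$. By the choice of $M$, it agrees with $x$ on $[0,M+N)$. Hence every $N$-factor of $y$ is a factor of $x$. Conversely, every word of $F_N(X)$ occurs in $x_{[0,R)}=y_{[0,R)}$.
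\end{proof}

Say that $g\in\TFG$ has \emph{range $k$} if $|f_g|\le k$ and $f_g(x)$ depends only on $x_{-k},\ldots,x_k$. By compactness, every element has range $k$ for all large $k$. By \eqref{Cocycle}, if $g$ and $h$ have ranges $k$ and $k'$, then $gh$ has range $k+k'$.

\begin{propn}\label{EmbedProp}
Let $B\subseteq\TFG$ be a set of elements of range $k$, containing $1$ and closed under inverses. Put $N=4k+1$, and suppose that $y\in A^\Z$ and $M\ge N$ satisfy $\sigma^My=y$ and $F_N(y)=F_N(X)$. Then $B$ locally embeds into $\Sym(\Z/M\Z)$.
\end{propn}

\begin{proof}
For each $i\in\Z/M\Z$ choose $x^i\in X$ agreeing with $\sigma^iy$ on $[-2k,2k]$. For $g\in B$ define a self-map of $\Z/M\Z$ by
\[
\phi(g)(i)=i+f_g(x^i).
\]
Suppose $g,h,gh\in B$, and put $j=f_h(x^i)$. Since $|j|\le k$, both $\sigma^jx^i$ and $x^{i+j}$ agree with $\sigma^{i+j}y$ on $[-k,k]$, so $f_g$ takes the same value on them. By \eqref{Cocycle},
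\[
\phi(g)\phi(h)(i)=i+j+f_g(\sigma^jx^i)=i+f_{gh}(x^i)=\phi(gh)(i).
\]
As $\phi(1)$ is the identity, this also shows that $\phi(g)$ is a permutation, with inverse $\phi(g^{-1})$.

If $g,h\in B$ are distinct, then $f_g(x)\ne f_h(x)$ for some $x\in X$. Since $F_N(X)=F_N(y)$, this $x$ agrees with some $x^i$ on $[-2k,2k]$. Then $0<|f_g(x^i)-f_h(x^i)|\le2k<M$, so $\phi(g)\ne\phi(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UB}]
Let $S$ be a finite generating set of $\Gamma$, and choose $C\ge1$ such that all elements of $S\cup S^{-1}$ have range $C$. All elements of $B_S(n)$ then have range $Cn$. Lemma \ref{PeriodicLem} and Proposition \ref{EmbedProp} give
\[
\LL^S_\Gamma(n)\le\big(2R_X(4Cn+1)\big)!\le\big(2R_X(5Cn)\big)!.\qedhere
\]
\end{proof}

\begin{rmrk}\label{RauzyRmrk}
Another choice of $y$ gives $\LL_\Gamma(n)\preceq\big(p_X(n)^2\big)!$. Form the Rauzy graph with vertex set $F_N(X)$, with an edge $v\to w$ when the last $N-1$ letters of $v$ are the first $N-1$ letters of $w$. It is strongly connected, by minimality. Joining the vertices in turn by shortest paths gives a closed walk through all of them, of length $M$ with $p_X(N)\le M\le p_X(N)^2$. The first letters of its successive vertices spell an $M$-periodic word $y$ with $F_N(y)=F_N(X)$. An infinite subshift has $p_X(N)>N$ \cite{MH}, so Proposition \ref{EmbedProp} applies.
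\end{rmrk}

\section{Obstructions from return towers}\label{LBSection}

Let $X$ be a minimal subshift, put $\Gamma=\TFG'$, and fix $c>0$. Choose $H\ge10$ such that $k!/2\ge e^{ck}$ for all $k\ge H$. Since there are no periodic points, a small enough nonempty clopen set $Y\subseteq X$ has $Y,\sigma Y,\ldots,\sigma^{H-1}Y$ pairwise disjoint. The return time
\[
\rho(y)=\min\{i\ge1:\sigma^iy\in Y\}\qquad(y\in Y)
\]
is locally constant and satisfies $H\le\rho\le K$ for some integer $K$. The first-return map $Ty=\sigma^{\rho(y)}y$ is a homeomorphism of $Y$. Each point of $X$ is uniquely of the form $\sigma^iy$ with $y\in Y$ and $0\le i<\rho(y)$. We denote this point by $(y,i)$, and say that it lies \emph{over} $y$, at \emph{level} $i$.

Call $y_{[0,\rho(y))}$ the \emph{return word} of $y$. Let $\PP_n$ be the finite clopen partition of $Y$ according to the sequence of return words of $y,Ty,\ldots,T^{n-1}y$. On each $W\in\PP_n$ the return time has a constant value $\rho(W)$.

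\begin{lem}\label{CountLem}
We have $p_X(n)\le\sum_{W\in\PP_n}\rho(W)$.
\end{lem}

\begin{proof}
The part $W\in\PP_n$ containing $y$ determines the concatenation of the $n$ return words, and so determines $y_{[0,\rho(y)+n-1)}$. Hence for $x=(y,i)$ the word $x_{[0,n)}=y_{[i,i+n)}$ is determined by the pair $(W,i)$.
\end{proof}

Let $U\subseteq Y$ be clopen, with $\rho\ge k$ on $U$. For $\alpha\in\Sym(k)$ define $\alpha_U\in\TFG$ by
\[
\alpha_U(y,i)=(y,\alpha(i))\qquad(y\in U,\ 0\le i<k),
\]
all other points being fixed. The map $\alpha\mapsto\alpha_U$ is a homomorphism, injective if $U\ne\emptyset$. For $k\ge5$ it sends the perfect group $\Alt(k)$ into $\Gamma$. For $W\in\PP_n$ put
\[
\Delta_W=\{\alpha_W:\alpha\in\Alt(\rho(W))\}\le\Gamma.
\]
For fixed $n$ these groups have trivial centres and disjoint supports. It remains to show that their elements are short.

\begin{lem}\label{RulesLem}
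There is $t\in\Gamma$ such that, for all clopen $U,U'\subseteq Y$ and all $\alpha,\beta\in\Alt(5)$,
\[
[\alpha_U,\beta_{U'}]=[\alpha,\beta]_{U\cap U'}\qquad\text{and}\qquad t\alpha_Ut^{-1}=\alpha_{TU}.
\]
\end{lem}

\begin{proof}
Over a point of $U\cap U'$ the first commutator acts as $[\alpha,\beta]$. Over any other point one of its entries acts trivially. This gives the first identity.

Let $u\in\TFG$ send $(y,i)$ to $(Ty,i)$ for $i<5$, and fix all other points. Then $u\alpha_Uu^{-1}=\alpha_{TU}$. Let $s\in\TFG$ exchange $(y,i)$ and $(y,i+5)$ for $i<5$, and fix all other points. Put $t=[u,s]=u\cdot su^{-1}s^{-1}\in\Gamma$. The factor $su^{-1}s^{-1}$ is supported on levels $5,\ldots,9$, so it commutes with $\alpha_U$. This gives the second identity.
\end{proof}

By Theorem \ref{MatuiThm} we may choose a finite generating set $S$ of $\Gamma$ that contains $t$ and the groups $\Delta_V$ for $V\in\PP_1$.

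\begin{propn}\label{ShortProp}
If $n$ is a power of $2$ and $W\in\PP_n$, then $\Delta_W\subseteq B_S(3Kn^2)$.
\end{propn}

\begin{proof}
For clopen $U\subseteq Y$, let $\ell(U)$ be the maximum of $|\alpha_U|_S$ over the $3$-cycles $\alpha\in\Alt(5)$. Relabelling the identity $[(0\,1\,2),(2\,3\,4)]=(0\,3\,2)$ shows that each of these is a commutator of two $3$-cycles in $\Alt(5)$. Lemma \ref{RulesLem} therefore gives
\[
\ell(U\cap U')\le2\ell(U)+2\ell(U')\qquad\text{and}\qquad\ell(T^{-1}U)\le\ell(U)+2.
\]
Put $\ell_n=\max_{W\in\PP_n}\ell(W)$, so that $\ell_1=1$. Each part of $\PP_{2n}$ has the form $W'\cap T^{-n}W''$ with $W',W''\in\PP_n$. Hence $\ell_{2n}\le4\ell_n+4n$, and by induction $\ell_n\le3n^2-2n$ when $n$ is a power of $2$.

Now let $W\in\PP_n$, and let $V\in\PP_1$ contain $W$. Every $3$-cycle $\gamma\in\Alt(\rho(W))$ equals $\beta(0\,1\,2)\beta^{-1}$ for some $\beta\in\Alt(\rho(W))$. Thus $\gamma_W=\beta_V(0\,1\,2)_W\beta_V^{-1}$ has length at most $\ell_n+2\le3n^2$. Finally, each element of $\Alt(\rho(W))$ is a product of at most $K$ such $3$-cycles.
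\end{proof}

\begin{proof}[Proof of Theorem \ref{LB}]
Let $n$ be a power of $2$. By Proposition \ref{ShortProp} we may apply Lemma \ref{ProductLem} to the groups $\Delta_W$, $W\in\PP_n$. Using the choice of $H$ and then Lemma \ref{CountLem}, we obtain
\[
\LL^S_\Gamma(6Kn^2)\ge\prod_{W\in\PP_n}\frac{\rho(W)!}{2}\ge\exp\Big(c\sum_{W\in\PP_n}\rho(W)\Big)\ge\exp\big(c\,p_X(n)\big).
\]
Given $N\ge1$, take $n$ to be the least power of $2$ with $n\ge N^{1/2}$. Then $n^2\le4N$, so $\LL^S_\Gamma(24KN)\ge\exp\big(c\,p_X(\lceil N^{1/2}\rceil)\big)$.
\end{proof}

\begin{rmrk}\label{ExponentRmrk}
The exponent $1/2$ can be replaced by any $\theta<1$, by intersecting $m$ sets at a time. This is in the spirit of Cleve's improvement \cite{Cleve} of Barrington's theorem. Fix $m\ge2$, put $d=m+6$, take $H\ge2d$, and use $d$ levels instead of five in the definitions of $t$ and $\ell$. Add to $S$ the elements $\alpha_Y$ for $\alpha\in\Alt(d)$. Give the $d$ levels the names $0,\ldots,m,*,a,b,a',b'$, in any order. For clopen $U_1,\ldots,U_m\subseteq Y$ put
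\[
g=(m{-}1\ \,m\ \,{*})_{U_m}\cdots(1\ \,2\ \,{*})_{U_2}\,(0\ \,1\ \,{*})_{U_1}.
\]
Over $y\in Y$, this element fixes $a$ and $b$, and sends $0$ to the largest $j\in\{0,\ldots,m\}$ such that $y$ lies in all of $U_1,\ldots,U_j$. Hence
\[
\big[g\,(0\ a\ b)_Y\,g^{-1},\,(m\ a'\ b')_Y\big]=\big[(m\ a\ b),(m\ a'\ b')\big]_{U_1\cap\cdots\cap U_m}.
\]
The commutator on the right is a $3$-cycle, and every $3$-cycle arises from a suitable naming. So $\ell(\bigcap_iU_i)\le4\sum_i\ell(U_i)+4$, and therefore $\ell_{mn}\le4m(\ell_n+2mn)+4$. For $n$ a power of $m$ this gives $\ell_n=O(n^{1+\log4/\log m})$. Choose $m$ so that this exponent is at most $1/\theta$, and conclude as before.
\end{rmrk}

\section{Subshifts of intermediate growth}\label{IntSection}

Fix $r>1$. We construct pairs of distinct binary words $a_j,b_j$ of a common length $l_j$, starting from $a_0=00$ and $b_0=01$. Given $a_j$ and $b_j$, put
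\[
\hat a_j=a_ja_jb_jb_ja_j,\qquad\hat b_j=a_jb_jb_ja_ja_j,\qquad m_j=\lceil(\log l_j)^r\rceil.
\]
The words $\hat a_j$ and $\hat b_j$ are distinct, and each contains all four of $a_ja_j$, $a_jb_j$, $b_ja_j$, $b_jb_j$. There are $2^{m_j}$ distinct products of $m_j$ words from $\{\hat a_j,\hat b_j\}$. Let $d_j$ be the concatenation of all of them, in any order, and set
\[
a_{j+1}=d_j\hat a_j,\qquad b_{j+1}=d_j\hat b_j,\qquad\text{so that}\qquad l_{j+1}=5l_j(m_j2^{m_j}+1).
\]
Each $a_k$ is a factor of $a_{k+1}$. Let $X_r$ be the set of $x\in\{0,1\}^\Z$ each of whose factors occurs in some $a_k$. This set is closed and shift-invariant. It is nonempty by compactness, since $l_k\to\infty$.

\begin{lem}\label{ShiftLem}
For all $j$ we have $R_{X_r}(l_j)\le10l_j$ and $p_{X_r}(5m_jl_j)\ge2^{m_j}$.
\end{lem}

\begin{proof}
Any factor of a point of $X_r$ occurs in some $a_k$ with $k>j$, and such an $a_k$ is a product of copies of $\hat a_j$ and $\hat b_j$. A factor of length $10l_j$ therefore contains $\hat a_j$ or $\hat b_j$. A factor of length $l_j$ lies in a product of two words from $\{a_j,b_j\}$, and so occurs in both $\hat a_j$ and $\hat b_j$. This proves the first inequality.

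Likewise, every point of $X_r$ contains $\hat a_{j+1}$ or $\hat b_{j+1}$, and hence contains $d_j$. The second inequality follows from the definition of $d_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntShifts}]
By Lemma \ref{ShiftLem}, the function $R_{X_r}$ is finite and $p_{X_r}$ is unbounded, so $X_r$ is a minimal subshift. Implied constants below depend only on $r$. Given $n\ge2$, choose $j$ with $l_j\le n<l_{j+1}$. Then
\[
\log R_{X_r}(n)\le\log(10l_{j+1})=O(\log l_j+m_j)=O\big((\log n)^r\big),
\]
which is (i). For (ii), take $n_j=5m_jl_j$. Then $\log n_j=O(\log l_j)$, while
\[
\log p_{X_r}(n_j)\ge m_j\log2\ge(\log2)(\log l_j)^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntGroups}]
Let $\Gamma^{(r)}$ be the group $\TFG'$ associated with $X_r$, and fix a finite generating set $S$. Since $k!\le\exp(k^2)$, Theorems \ref{UB} and \ref{IntShifts}(i) give $\log\log\LL^S_{\Gamma^{(r)}}(n)=O\big((\log n)^r\big)$ for $n\ge2$. This proves (i).

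By Theorem \ref{LB} with $c=1$ and Theorem \ref{IntShifts}(ii), there is a constant $D$ such that
\[
\log\log\LL^S_{\Gamma^{(r)}}(Dn_j^2)\ge c_r(\log n_j)^r\qquad\text{for all }j.
\]
If (ii) failed for some $r'<r$, the left side would be $O\big((\log n_j)^{r'}\big)$. This is impossible, because $n_j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Continuum}]
Let $1<r'<r$. Theorem \ref{IntGroups}(i) for $r'$ and Theorem \ref{IntGroups}(ii) for $r$ show that $\LL_{\Gamma^{(r)}}\npreceq\LL_{\Gamma^{(r')}}$. So the groups $\Gamma^{(r)}$, $r>1$, form the required family.
\end{proof}

\end{document}
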